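\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\fl}{(-\Delta)^s}
\newcommand{\dt}{\partial_t^\alpha}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Monotonicity for dual fractional parabolic equations]{Monotonicity in a half space for dual fractional parabolic equations without sign or growth conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study nonnegative solutions of
\[
\dt u+\fl u=f(u)\ \text{ in }\R^n_+\times(-\infty,t_*],\qquad u=0\ \text{ for }x_1\le0,
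\]
where $0<s<1$, $0<\alpha\le1$ and $f$ is locally Lipschitz. Chen and Ma proved that positive solutions increase in $x_1$ if $f\in C^1$, $f(0)\ge0$, $f'(0)\le0$, $f'$ is bounded above, $u$ is uniformly continuous in $x$, and $u\le C(1+|x|^\gamma)$ with $\gamma<2s$.

We prove that $\partial_{x_1}u>0$, at every time at which $u$ is not identically zero, in each of three situations. In the first, $f$ is globally Lipschitz and no bound is imposed on $u$. In the second, $u$ is bounded on slabs and nothing more is asked of $f$. Neither involves the sign of $f(0)$ or of $f'(0)$. The third is the setting of Chen and Ma with both the uniform continuity and the condition $f'(0)\le0$ deleted.

The proof is an $L^1$ version of the method of moving planes. It rests on a maximum principle that only sees averages at one fixed scale, and on averaging effects that compare weighted masses of the solution at equal times. In the third situation we move all tangent planes of a flat paraboloid simultaneously.

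\smallskip
\noindent Mathematics Subject Classification (2020): 35R11; 35B50; 35K58; 26A33.

\noindent Keywords: dual fractional parabolic equations; ancient solutions; Kato's inequality; averaging effects; moving planes; monotonicity.
\end{abstract}

\maketitle

\section{Introduction}

Random walks with heavy-tailed jumps and heavy-tailed waiting times lead to diffusion equations that are nonlocal in both space and time \cite{MK}. This paper is about the shape of solutions to the semilinear problem
\begin{equation}\label{model}
\begin{cases}
\dt u(x,t)+\fl u(x,t)=f(u(x,t)) &\text{in }\R^n_+\times I,\\
u(x,t)=0 &\text{in }(\R^n\setminus\R^n_+)\times I.
\end{cases}
\end{equation}
Here $n\ge1$, $\R^n_+=\{x=(x_1,x')\mid x_1>0\}$, $I=(-\infty,t_*]$, and $f$ is locally Lipschitz on $[0,\infty)$. Solutions defined for all $t\in\R$ are covered by restriction, and no bound needs to be uniform as $t_*\to\infty$. For $0<s<1$ and $0<\alpha<1$,
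\begin{gather*}
\fl u(x,t)=P.V.\int_{\R^n}\big(u(x,t)-u(y,t)\big)J(x-y)\,dy,\qquad J(z)=C_{n,s}|z|^{-n-2s},\\
\dt u(x,t)=C_\alpha\int_{-\infty}^t\frac{u(x,t)-u(x,\tau)}{(t-\tau)^{1+\alpha}}\,d\tau,\qquad C_\alpha=\frac{\alpha}{\Gamma(1-\alpha)}.
\end{gather*}
We also allow $\alpha=1$, with $\partial_t^1=\partial_t$.

Solutions are classical. This means that $u$ is continuous on $\R^n\times I$, and that in $\R^n_+\times I$ it is $C^{1,1}_{\rm loc}$ in $x$ and $C^1$ in $t$, with $\partial_tu$, $\nabla_xu$ and $D_x^2u$ locally bounded. In addition, the two integrals above must converge. That is, $u(\cdot,t)\in\mathcal L_{2s}$ for each $t$ and, if $\alpha<1$, $u(x,\cdot)\in\mathcal L^-_\alpha$ for each $x$, where
\[
\mathcal L_{2s}=L^1\big(\R^n;(1+|x|)^{-n-2s}dx\big),\qquad \mathcal L_\alpha^-=L^1\big(I;(1+|t|)^{-1-\alpha}dt\big).
\]
These last two conditions are not assumed to hold uniformly in any sense.

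For $-\Delta u=f(u)$, Berestycki, Caffarelli and Nirenberg \cite{BCN} showed that positive solutions in a half space are monotone if $f$ is Lipschitz and $f(0)\ge0$. For $\fl u=f(u)$, bounded solutions were treated by Fall and Weth \cite{FW} under structural conditions on $f$. These conditions, including the sign of $f(0)$, were removed by Barrios, Del Pezzo, Garc\'ia-Meli\'an and Quaas \cite{BDGQ} and by Barrios, Garc\'ia-Meli\'an and Quaas \cite{BGQ}. Recently Chen, Guo and Wu \cite{CGW} replaced global boundedness by boundedness on slabs, for locally Lipschitz $f$ with $f(0)\ge0$.

Less is known for evolution equations. For $\alpha=1$, Chen and Wu \cite{CW} used the direct method of moving planes of \cite{CLL} to prove monotonicity when $f\in C^1$, $f(0)=0$ and $f'(0)\le0$. Their limiting argument uses the boundedness of $u$. The closest work to ours is that of Chen and Ma \cite[Theorem 1.4]{CM}. They proved that a positive entire solution of \eqref{model} is strictly increasing in $x_1$ provided that
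\begin{equation}\label{CM}
\begin{gathered}
f\in C^1,\qquad f(0)\ge0,\qquad f'(0)\le0,\qquad f'\text{ is bounded above},\\
u\text{ is uniformly continuous in }x,\qquad u\le C(1+|x|^\gamma)\text{ for some }0<\gamma<2s.
\end{gathered}
\end{equation}
The condition $f'(0)\le0$ deals with the regions where $u$ is small. It excludes the Fisher--KPP and Allen--Cahn equations. It even excludes $f(u)=u$, which has the solution $e^t(x_1)_+^s$.

We will prove monotonicity under any one of the following hypotheses.
\begin{itemize}
\item[(A)] $f$ is globally Lipschitz on $[0,\infty)$.
\item[(B)] $u$ is bounded on $\{0<x_1<\lambda\}\times I$ for every $\lambda>0$.
\item[(C)] $f(0)\ge0$, $f'$ is bounded above a.e., and at least one of the following holds:
\begin{itemize}
\item[(C1)] $u(x,t)\le C(1+|x|^\gamma)$ for some $0<\gamma<2s$;
\item[(C2)] $f(r)\ge-Cr$ for all $r\ge0$. In this case we put $\gamma=0$.
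\end{itemize}
\end{itemize}

We need some notation to describe the tools. Let $T=\{x\cdot e=\kappa\}$ be a plane whose unit normal $e$ has positive first component. Set
\begin{gather*}
d(x)=\kappa-x\cdot e,\qquad \Sigma=\{d>0\},\qquad x^T=x+2d(x)e,\\
w(x,t)=u(x^T,t)-u(x,t).
\end{gather*}
For $T_\lambda=\{x_1=\lambda\}$ we write $d_\lambda$, $\Sigma_\lambda$, $x^\lambda$, $w_\lambda$, and we put $u_\lambda(x,t)=u(x^\lambda,t)$ and $\Omega_\lambda=\Sigma_\lambda\cap\R^n_+$. The letters $\xi,\eta$ always denote points of $T_0=\partial\R^n_+$, and $h^\pm=\max\{\pm h,0\}$. For $p\in\R^n$ let
\[
\psi_p(x)=(1+|x-p|^2)^{-\frac{n+2s}2},\qquad \omega_p(x)=(1+|x-p|^2)^{-\frac{n+2s+2}2},
\]
and $N_p(t)=\int_{\R^n}u(x,t)\psi_p(x)\,dx$. For $M>0$, the resolvent of $\dt+M$ is
\[
\G h(t)=\G_Mh(t)=\int_0^\infty g_M(r)h(t-r)\,dr ,
\]
where $g_M>0$ is the kernel recalled in Section \ref{s5}.

Fix a radial function $\zeta\in C_0^\infty(B_2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_1$. Given $\eps\in(0,\frac12)$ and $z\in\R^n$, put $\zeta_z(x)=\zeta((x-z)/\eps)$ and $\Sigma(z)=\Sigma\cap B_{2\eps}(z)$. Let $\nu$ be the measure on $\Sigma$ with density $d(x)^2$. Define
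\begin{gather*}
a_T(z,t)=\int_\Sigma w\,d\,\zeta_z,\qquad S_T(z,t)=\int_\Sigma w^+d\,\omega_{z^T},\\
Z_T(t)=\big\{z\in\Sigma\ \big|\ \nu\big(\Sigma(z)\cap\{w(\cdot,t)<0\}\big)>\tfrac12\nu(\Sigma(z))\big\}.
\end{gather*}
Integrals with no differential are taken in the space variable with respect to Lebesgue measure.

The first tool controls the negative part of $w$ by the negative part of its averages at a fixed scale. It contains a narrow region principle, because $Z_T(t)$ is empty when $\{w<0\}$ is narrow.

\begin{theorem}[Maximum principle in terms of averages]\label{MP}
Let $u\ge0$ solve \eqref{model}, and suppose that $\G_MN_0<\infty$ on $I$. Suppose also that, for some $K\ge0$,
\begin{equation}\label{onesided}
f(u(x,t))-f(u(x^T,t))\le Kw^-(x,t)\quad\text{whenever }x\in\Sigma\text{ and }w(x,t)<0.
\end{equation}
There are $\eps\in(0,\frac12)$ and $\theta,C>0$, depending only on $n,s,K,M$, such that for every $p\in T$ the functions
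\[
Y(t)=\int_\Sigma w^-d\,\omega_p,\qquad \E(t)=\int_{Z_T(t)}\big(a_T(z,t)+\theta S_T(z,t)\big)^-\omega_p(z)\,dz
\]
satisfy
\begin{equation}\label{MPeq}
Y\le C\,\G_MY\qquad\text{and}\qquad Y\le C\,\G_M\E\qquad\text{on }I.
\end{equation}
\end{theorem}

The averages $a_T$ are linear in $u$ and Lipschitz in $T$. So no modulus of continuity of $u$ is needed to move the plane. What is needed is a comparison of masses that is uniform along $T_0\times I$. The next two results provide it. They are integral counterparts of the averaging effects of \cite{CM}, and they remain informative however small $u$ is.

\begin{theorem}[Averaging effects]\label{AE}
Let $u\ge0$ solve \eqref{model} and assume {\rm(C)}. Let $0\le\rho\in C_0^\infty(\R^n_+)$ with $\rho\not\equiv0$. There are $M,C>0$ such that
\[
\G_MN_\xi(t)\le C(1+|\xi|^\gamma)\int_{\R^n}u(x,t)\rho(x-\xi)\,dx\qquad\text{for all }\xi\in T_0,\ t\in I.
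\]
\end{theorem}

\begin{theorem}[Averaging effects for antisymmetric functions]\label{AEA}
Let $u\ge0$ solve \eqref{model} and assume {\rm(A)} or {\rm(B)}. Suppose that $w_\lambda\ge0$ in $\Sigma_\lambda\times I$ for some $\lambda>0$, and set
\[
U_\xi(t)=\int_{\R^n_+}u\,(1+x_1)\,\omega_\xi,\qquad W_\xi(t)=\int_{\Sigma_\lambda}w_\lambda\,d_\lambda\,\omega_\xi .
\]
There are $M,C>0$ such that
\[
U_\xi(t)+\G_MU_\xi(t)\le CW_\xi(t)\qquad\text{for all }\xi\in T_0,\ t\in I.
\]
\end{theorem}

These tools give our main result.

\begin{theorem}[Monotonicity in a half space]\label{Main}
Let $n\ge1$, $0<s<1$, $0<\alpha\le1$, and let $f$ be locally Lipschitz on $[0,\infty)$. Let $u\ge0$ be a solution of \eqref{model}, and assume one of {\rm(A)}, {\rm(B)}, {\rm(C)}. Then for each $t_0\in I$, either $u\equiv0$ in $\R^n\times(-\infty,t_0]$, or
\[
u(x,t_0)>0\quad\text{and}\quad\frac{\partial u}{\partial x_1}(x,t_0)>0\qquad\text{for all }x\in\R^n_+ .
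\]
\end{theorem}

\begin{remark}
Hypothesis (C1) is what remains of \eqref{CM} when uniform continuity and $f'(0)\le0$ are deleted. Uniform continuity in $x$, uniformly in $t$, implies (B). So Theorem \ref{Main} also shows that, for such solutions, all the other conditions in \eqref{CM} can be replaced by local Lipschitz continuity of $f$. Under (A) nothing is assumed about $u$ except that it is a nonnegative solution. To our knowledge the theorem is new for $\alpha=1$ as well, already for bounded solutions. For stationary solutions that are continuous up to the boundary, case (B) gives the theorem of \cite{CGW} without the condition $f(0)\ge0$.
\end{remark}

\begin{remark}
We do not prove monotonicity for every locally Lipschitz $f$ with no condition on $u$. In particular, we make no claim about solutions that are unbounded on a slab when $f'$ is unbounded above. We also do not know whether the remaining conditions in (C) can be dropped when $f'$ is bounded above. The proof uses (C1) only through the fact that $\sup_IN_\xi$ is finite and is $o(|\xi|^2)$ as $|\xi|\to\infty$.
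\end{remark}

Several ideas used below have earlier sources. Theorem \ref{MP} is a relative of the antisymmetric maximum principles for sets of small measure of Jarohs and Weth \cite{JW}. Weighted $L^1$ estimates with the weight $\psi_p$ are a standard tool for the fractional heat equation \cite{BSV}. The weight $d\,\omega_p$ appears in the antisymmetric Harnack inequality of \cite{DTV}, and the measure $\nu$ corresponds to the lifting to $\R^{n+2}$ in \cite{DKTV}. Harnack inequalities without waiting time for nonlocal parabolic equations were found by Liao and Weidner \cite{LW}. That nonlocality makes the sign of $f(0)$ irrelevant was discovered, for bounded stationary solutions, in \cite{BDGQ}. Reflections in tilted lines were used for local equations in a half plane in \cite{DS}. Our proofs do not rely on the results of these papers.

Section \ref{s2} proves Theorem \ref{MP} and a Hopf lemma. Section \ref{s3} proves the averaging effects, and Section \ref{s4} proves Theorem \ref{Main}. Section \ref{s5} contains elementary facts about the resolvent and about test functions.

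\section{Maximum principles}\label{s2}

Throughout, $u\ge0$ is a solution of \eqref{model}. Positive constants $c,C$ may change from line to line. Unless we say otherwise, they do not depend on $t$ or on the points $p,z,\xi,\eta$.

We first observe that nonnegativity forces some joint integrability in space and time.

\begin{lemma}\label{apriori}
The function $N_0$ is locally bounded on $I$. For $\varphi\in C_0^\infty(\R^n_+)$, the function $t\mapsto\int u\varphi$ is locally Lipschitz, belongs to $\mathcal L^-_\alpha$ if $\alpha<1$, and satisfies
\begin{equation}\label{weak}
\dt\int_{\R^n}u\varphi+\int_{\R^n}u\,\fl\varphi=\int_{\R^n}f(u)\varphi .
\end{equation}
Under {\rm(A)} or {\rm(B)}, we have $\G_MN_0<\infty$ on $I$ for all sufficiently large $M$.
\end{lemma}

\begin{proof}
Let $(x,t)$ range over a compact subset of $\R^n_+\times I$, and fix a small $r>0$. The equation expresses
\[
\int_{|y-x|>r}u(y,t)J(x-y)\,dy+C_\alpha\int_{-\infty}^{t-r}\frac{u(x,\tau)}{(t-\tau)^{1+\alpha}}\,d\tau
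\]
through $f(u)$ and through terms bounded by local norms of $u$, $\partial_tu$ and $D_x^2u$. (The second integral is absent if $\alpha=1$.) Both integrals are nonnegative, so each is bounded. The first two assertions follow from Fubini's theorem and the symmetry of $\fl$.

Now assume (A) or (B). Fix $0\le\rho\in C_0^\infty(\Omega_1)$ with $\rho\not\equiv0$, and let $m=\int u\rho$. On $\Omega_1\times I$ we have $f(u)\ge-|f(0)|-Ku$ for some $K$. By \eqref{weak} and Lemma \ref{test}(ii),
\[
(\dt+M)m\ge cN_0-C
\]
for all large $M$. Lemma \ref{ode} gives $c\,\G N_0\le m+C/M$.
\end{proof}

Fix a plane $T$. For an antisymmetric function $h$ and $x\in\Sigma$,
\begin{equation}\label{odd}
\fl h(x)=P.V.\int_\Sigma\big(h(x)-h(y)\big)k(x,y)\,dy+2h(x)\int_\Sigma J(x-y^T)\,dy,
\end{equation}
where $k(x,y)=J(x-y)-J(x-y^T)$ is symmetric. Since $|x-y^T|^2=|x-y|^2+4d(x)d(y)$, and since $1-r^{(n+2s)/2}$ is comparable to $1-r$ on $[0,1]$, we have
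\begin{equation}\label{kernel}
c\,\frac{d(x)d(y)}{|x-y|^{n+2s}|x-y^T|^2}\le k(x,y)\le C\,\frac{d(x)d(y)}{|x-y|^{n+2s}|x-y^T|^2},\qquad x,y\in\Sigma .
\end{equation}

We will use the bounded kernels $J_r(z)=C_{n,s}\max\{|z|,r\}^{-n-2s}$, $0<r<1$, and the operators
\[
A_rh(x)=\int_{\R^n}(h(x)-h(y))J_r(x-y)\,dy .
\]
Formula \eqref{odd} holds for $A_r$, with $J_r$ in place of $J$ and a symmetric kernel $k_r\ge0$ that tends to $k$ as $r\to0$. If $h\in\mathcal L_{2s}$, then $A_rh\to\fl h$ locally uniformly on any open set where $h$ is $C^{1,1}_{\rm loc}$. If $h\in C_0^\infty(\R^n)$, then $|A_rh|\le C_h\psi_0$ uniformly in $r$.

The next lemma is Kato's inequality, with the defect term retained.

\begin{lemma}\label{kato}
Under the hypotheses of Theorem \ref{MP}, let $\phi=d\,\omega_p$, $v=w^-$, $E=\{x\in\Sigma\mid w(x,t)<0\}$, $F=\Sigma\setminus E$, and
\[
D(t)=\int_E\int_F\big(\phi(x)w(y,t)+\phi(y)v(x,t)\big)k(x,y)\,dy\,dx .
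\]
Then
\begin{equation}\label{katoeq}
Y+\G D\le C_1\G Y<\infty,\qquad C_1=C_0+K+M,
\end{equation}
where $C_0=C_0(n,s)$ is the constant of Lemma \ref{test}{\rm(i)}.
\end{lemma}

\begin{proof}
In $\Sigma$ we have $v\le u$. Hence $Y\le CN_p$, and $\G Y<\infty$. Also $E\subset\R^n_+$, and reflection increases the first coordinate of a point of $\Sigma$. So \eqref{model} holds at both $x$ and $x^T$ when $x\in E$.

For $\delta>0$, define on $\Sigma$
\[
v_\delta=(w+\delta)^-,\qquad q_\delta=(w+\delta)^+,\qquad E_\delta=\{w<-\delta\},
\]
and extend $v_\delta$ antisymmetrically. Let $\phi_j=\phi\,\zeta((\cdot-p)/j)$, which is antisymmetric because $p\in T$. Since $E_\delta\subset\{u>\delta\}$, the set $E_\delta\cap\supp\phi_j$ stays in a compact subset of $\R^n_+$ when $t$ stays in a compact interval.

Formula \eqref{odd} for $A_r$ gives
\begin{align*}
-A_rw(x)&\ge A_rv_\delta(x)+\int_\Sigma q_\delta(y)k_r(x,y)\,dy&&\text{for }x\in E_\delta,\\
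0&=A_rv_\delta(x)+\int_\Sigma v_\delta(y)k_r(x,y)\,dy&&\text{for }x\in\Sigma\setminus E_\delta .
\end{align*}
Multiply by $\phi_j$ and integrate. We have $\int_\Sigma\phi_jA_rv_\delta=\int_\Sigma v_\delta A_r\phi_j$. Letting $r\to0$, with Fatou's lemma for the double integrals, we obtain
\begin{equation}\label{k1}
-\int_{E_\delta}\phi_j\fl w\ge\int_\Sigma v_\delta\fl\phi_j+D_{\delta,j},
\end{equation}
where
\[
D_{\delta,j}=\int_{E_\delta}\int_{\Sigma\setminus E_\delta}\big(\phi_j(x)q_\delta(y)+\phi_j(y)v_\delta(x)\big)k(x,y)\,dy\,dx .
\]

Let $m=\int_\Sigma v_\delta\phi_j$. This function is locally Lipschitz, and $0\le m\le CN_p$. Thus $\G m<\infty$, and $m\in\mathcal L^-_\alpha$ if $\alpha<1$ by \eqref{gM}. The definition of $\dt$ gives $\dt v_\delta\le-\dt w$ on $E_\delta$ and $\dt v_\delta\le0$ on $\Sigma\setminus E_\delta$. For $\alpha=1$ these relations hold a.e. Combining them with \eqref{model}, \eqref{onesided} and \eqref{k1}, we get, for a.e.\ $t$,
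\[
(\dt+M)m+D_{\delta,j}\le(K+M)Y+\int_\Sigma v\,|\fl\phi_j| .
\]
Lemma \ref{ode}, applied to $-m$, yields
\[
m+\G D_{\delta,j}\le(K+M)\G Y+\G\Big(\int_\Sigma v\,|\fl\phi_j|\Big).
\]
Now let $\delta\to0$ and $j\to\infty$. On the left we use Fatou's lemma. On the right we use dominated convergence: by Lemma \ref{test}(i), $|\fl\phi_j|\le C\psi_p$, and $|\fl\phi_j|\to|\fl\phi|\le C_0\phi$ in $\Sigma$. This proves \eqref{katoeq}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{MP}]
The first inequality in \eqref{MPeq} is contained in \eqref{katoeq}. For the second we bound $D$ from below at a fixed time, which we omit from the notation. Until $\eps$ is chosen, $c$ and $C$ depend only on $n$ and $s$.

For $z\in\Sigma$ put $E_z=E\cap\Sigma(z)$, $F_z=F\cap\Sigma(z)$ and
\begin{align*}
D_z={}&\int_{E_z}\int_{F_z}\big(d(x)w(y)+d(y)v(x)\big)k(x,y)\,dy\,dx\\
&+\int_{E_z}\int_Fd(x)w(y)k(x,y)\,dy\,dx .
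\end{align*}
The values of $\omega_p$ on a unit ball are comparable. Hence Fubini's theorem gives
\begin{equation}\label{cover}
\int_\Sigma D_z\,\omega_p(z)\,dz\le C\eps^nD,\qquad
\int_\Sigma\Big(\int_\Sigma v\,d\,\zeta_z\Big)\omega_p(z)\,dz\ge c\,\eps^nY .
\end{equation}
The set $\Sigma(z)$ contains the ball $B_{\eps/2}(z-\frac32\eps e)$, so
\begin{equation}\label{nu}
\nu(\Sigma(z))\ge c\,\eps^n(d(z)+\eps)^2\ge c\,\eps^{n+2}.
\end{equation}
For $x,y\in\Sigma(z)$ we have $|x-y|\le4\eps$ and $|x-y^T|\le8(d(z)+\eps)$. Therefore \eqref{kernel} and \eqref{nu} imply
\begin{equation}\label{near}
k(x,y)\ge c\,\eps^{-2s}\,\frac{d(x)d(y)}{\nu(\Sigma(z))}\qquad\text{for }x,y\in\Sigma(z).
\end{equation}
Since $|x-y|\le|x-y^T|=|x^T-y|$, \eqref{kernel} also implies
\begin{equation}\label{far}
k(x,y)\ge c\,d(x)d(y)\,\omega_{z^T}(y)\qquad\text{for }x\in\Sigma(z),\ y\in\Sigma .
\end{equation}

\noindent\textbf{Case 1.} If $z\notin Z_T$, then $\nu(F_z)\ge\frac12\nu(\Sigma(z))$. We keep only the term $d(y)v(x)$ in $D_z$ and use \eqref{near}. This gives $D_z\ge c\,\eps^{-2s}\int_\Sigma v\,d\,\zeta_z$.

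\noindent\textbf{Case 2.} If $z\in Z_T$, then $\nu(E_z)\ge\frac12\nu(\Sigma(z))$. We keep the other two terms and use \eqref{nu}--\eqref{far}. With $\theta=\eps^{n+2+2s}$,
\begin{align*}
D_z&\ge c\,\eps^{-2s}\int_\Sigma w^+d\,\zeta_z+c\,\eps^{n+2}S_T(z)\\
&=c\,\eps^{-2s}\Big(\int_\Sigma v\,d\,\zeta_z+a_T(z)+\theta S_T(z)\Big).
\end{align*}

Inserting both cases in \eqref{cover}, we find
\[
c_1\eps^{-2s}Y\le D+C\eps^{-n-2s}\E,\qquad c_1=c_1(n,s)>0 .
\]
Choose $\eps\in(0,\frac12)$ with $c_1\eps^{-2s}\ge C_1$. Then \eqref{katoeq} gives
\[
Y+\G D\le C_1\G Y\le\G D+C\,\G\E .
\]
Since $\G D$ is finite, the theorem follows.
\end{proof}

Strict monotonicity will come from the following Hopf lemma. Its proof is a barrier argument of the kind used in \cite{CW,CM}.

\begin{lemma}\label{hopf}
Let $\lambda>0$ and $w_\lambda\ge0$ in $\Sigma_\lambda\times I$. Suppose that $u(y,t_0)>0$ at some point with $y_1>2\lambda$. Then $\partial_{x_1}u(\cdot,t_0)>0$ on $T_\lambda$.
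\end{lemma}

\begin{proof}
Let $x^0\in T_\lambda$. There are a ball $B\subset\{x_1<0\}$ and $r\in(0,\lambda/4)$ such that $w_\lambda\ge c>0$ in $B\times[t_0-r,t_0]$. Let $\sigma(t)$ be smooth, with $0\le\sigma\le1$, $\sigma=0$ for $t\le t_0-r$, and $\sigma(t_0)=1$. Set
\[
\Phi(x,t)=d_\lambda(x)\,\zeta\big((x-x^0)/r\big)\,\sigma(t).
\]
This function is smooth and antisymmetric, so $|\dt\Phi+\fl\Phi|\le Cd_\lambda$ in $\Sigma_\lambda\times(-\infty,t_0]$.

Let $\delta>0$, and suppose that $V=w_\lambda-\delta\Phi$ is negative somewhere in $\Sigma_\lambda\times(-\infty,t_0]$. Then its minimum over this set is attained at some $(x,t)$ with $x\in B_{2r}(x^0)\cap\Sigma_\lambda$ and $t>t_0-r$. At this point $\dt V\le0$. By \eqref{odd} and \eqref{kernel},
\[
\dt V+\fl V\le-\int_Bw_\lambda(y,t)k(x,y)\,dy\le-c\,d_\lambda(x).
\]
On the other hand, $0\le w_\lambda\le\delta d_\lambda$ at $(x,t)$, and $f$ is locally Lipschitz. So the equation gives $\dt V+\fl V\ge-C\delta\,d_\lambda(x)$, with $C$ independent of $\delta$. For small $\delta$ this is a contradiction. Hence $w_\lambda\ge\delta\Phi$, and $2\partial_{x_1}u(x^0,t_0)\ge\delta$.
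\end{proof}

\section{Averaging effects}\label{s3}

In this section $\rho_\xi=\rho(\cdot-\xi)$. Translation by $\xi\in T_0$ preserves every plane $T_\lambda$, so the constants in Lemma \ref{test} do not depend on $\xi$.

\begin{proof}[\bf Proof of Theorem \ref{AE}]
Under (C2), let $m=\int u\rho_\xi$. By \eqref{weak} and Lemma \ref{test}(ii), $(\dt+M)m\ge cN_\xi$ for large $M$. Lemma \ref{ode} gives the claim.

Under (C1) we truncate. Let $\hat u=\min\{u,1\}$, $P=\{x\mid u(x,t)<1\}$ and $m=\int\hat u\rho_\xi$. Outside $P$ we have $A_r\hat u\ge0$ and $\dt\hat u\ge0$. For $x\in P\cap\supp\rho_\xi$ we have $\dt\hat u\ge\dt u$ and
\[
A_r\hat u(x)=A_ru(x)+\int_{\R^n}(u(y,t)-1)^+J_r(x-y)\,dy\ge A_ru(x)+c\int_{\R^n}(u-1)^+\psi_\xi .
\]
As before, the relations in time hold a.e.\ when $\alpha=1$. Since $f(0)\ge0$ and $f$ is Lipschitz on $[0,1]$, we have $f(u)\ge-C\hat u$ on $P$. Multiplying by $\rho_\xi$, integrating and letting $r\to0$, we obtain
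\[
\dt m+\int_{\R^n}\hat u\,\fl\rho_\xi\ge-Cm+c\Big(\int_P\rho_\xi\Big)\int_{\R^n}(u-1)^+\psi_\xi .
\]
By Lemma \ref{test}(ii), for large $M$,
\[
(\dt+M)m\ge c\int_{\R^n}\hat u\,\psi_\xi+c\Big(\int_P\rho_\xi\Big)\int_{\R^n}(u-1)^+\psi_\xi .
\]
If $\int_P\rho_\xi\ge\frac12\int\rho$, the right side is at least $cN_\xi$. Otherwise $\int\hat u\,\psi_\xi\ge c\int_{\R^n\setminus P}\rho_\xi\ge c$. Now (C1) implies $N_\xi\le C(1+|\xi|^\gamma)$, so in both cases
\[
(\dt+M)m\ge c\min\{1,N_\xi\}\ge\frac{c\,N_\xi}{1+|\xi|^\gamma}.
\]
We conclude by Lemma \ref{ode}, since $m\le\int u\rho_\xi$.
\end{proof}

When $f(0)<0$, the inequality $f(u)\ge-Cu$ fails for small $u$. The next proof therefore works with differences of $u$, in which $f(0)$ cancels.

\begin{proof}[\bf Proof of Theorem \ref{AEA}]
Constants may depend on $\lambda$. Let $\mu=3\lambda$, and let $K$ be a Lipschitz constant of $f$ on an interval containing the values of $u$ in $\Omega_{2\mu}\times I$. We take $M$ so large that $\G N_0<\infty$ and that \eqref{a2} below holds.

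Write $U_\xi=U_\xi^{\rm in}+U_\xi^{\rm out}$ for the contributions of $\{0<x_1\le2\lambda\}$ and $\{x_1>2\lambda\}$. Since $w_\lambda=u_\lambda$ in $\{x_1<0\}$ and $w_\lambda\ge0$ in $\Omega_\lambda$,
\begin{equation}\label{a1}
U_\xi^{\rm out}\le CW_\xi .
\end{equation}
Let $\beta\in\{\lambda,\mu\}$, $\rho\in C_0^\infty(\Omega_\beta)$ and $\tilde\rho(x)=\rho(x)-\rho(x^\beta)$. Taking $\varphi=-\tilde\rho_\xi$ in \eqref{weak} gives
\begin{equation}\label{weakodd}
\dt\int w_\beta\rho_\xi+\int_{\Sigma_\beta}w_\beta\,\fl\tilde\rho_\xi=\int\big(f(u_\beta)-f(u)\big)\rho_\xi .
\end{equation}

\noindent\textbf{Step 1.} We bound the history of $W_\xi$ by its present value.

Take $\beta=\lambda$ and $0\le\rho\in C_0^\infty(\Omega_\lambda)$ with $\rho\not\equiv0$. Let $m=\int w_\lambda\rho_\xi\ge0$. The right side of \eqref{weakodd} is at least $-Km$. By Lemma \ref{test}(iii), for large $M$,
\begin{equation}\label{a2}
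(\dt+M)m\ge cW_\xi .
\end{equation}
Since $m\le CW_\xi$, Lemma \ref{ode} gives
\begin{equation}\label{a3}
\G W_\xi\le CW_\xi .
\end{equation}

\noindent\textbf{Step 2.} We bound the history of $U^{\rm in}_\xi$.

Take $\beta=\mu$ and $0\le\rho\in C_0^\infty(\{2\lambda<x_1<\mu\})$ with $\rho\not\equiv0$. Let $m=\int w_\mu\rho_\xi$. Both $|m|$ and the right side of \eqref{weakodd} are at most $CU^{\rm out}_\xi$. By Lemma \ref{test}(iii), $|\fl\tilde\rho_\xi|\le Cd_\mu\omega_\xi$ in $\Sigma_\mu$, and $\fl\tilde\rho_\xi\le-c\,\omega_\xi$ in $\Omega_{2\lambda}$. Hence
\[
\int_{\Sigma_\mu}(u_\mu-u)\,\fl\tilde\rho_\xi\ge cU^{\rm in}_\xi-CU^{\rm out}_\xi .
\]
It follows that $(\dt+M)(-m)\ge cU^{\rm in}_\xi-CU^{\rm out}_\xi$. We have $\G|m|<\infty$ because $\G N_0<\infty$, so Lemma \ref{ode} applies to $-m$. It gives
\[
\G U^{\rm in}_\xi\le CU^{\rm out}_\xi+C\,\G U^{\rm out}_\xi .
\]
Together with \eqref{a1} and \eqref{a3}, this proves
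\begin{equation}\label{a4}
\G U_\xi\le CW_\xi .
\end{equation}

\noindent\textbf{Step 3.} We bound the present value of $U^{\rm in}_\xi$.

Let $Y$ be as in Theorem \ref{MP} for $T=T_\mu$ and $p=(\mu,\xi')$. In $\Sigma_\mu$ we have $w_\mu^-\le u\le u_\mu+w_\mu^-$. Thus $Y\le CU_\xi$ and $U^{\rm in}_\xi\le CU^{\rm out}_\xi+CY$. By the first inequality in \eqref{MPeq} and by \eqref{a4},
\[
Y\le C\,\G Y\le C\,\G U_\xi\le CW_\xi .
\]
With \eqref{a1} we obtain $U_\xi\le CW_\xi$, which completes the proof.
\end{proof}

\section{Monotonicity in a half space}\label{s4}

The main task is to prove that
\begin{equation}\label{goal}
w_\lambda\ge0\quad\text{in }\Sigma_\lambda\times I\quad\text{for every }\lambda>0 .
\end{equation}

Here is the plan. Under (A) or (B), we start the plane $T_\lambda$ near the boundary in Step 1 and move it to infinity in Step 2. Theorem \ref{AEA} allows a displacement that is uniform along $T_0\times I$.

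Under (C), Theorem \ref{AE} loses a factor $|\xi|^\gamma$, and a uniform displacement is not available. In Step 3 we therefore move the tangent planes of a paraboloid with curvature of order $R^{-2}$. Only the part $|\xi|\le2R$ of the boundary then matters. Neighbouring tangent planes differ by $O(R^{-2})$, which outweighs the loss $R^\gamma$. Step 4 deduces the theorem from \eqref{goal}.

We use two observations repeatedly. First, if $z\in Z_T(t)$, then $\Sigma(z)$ meets $\{w<0\}\cap\Sigma\subset\R^n_+$, so that $z_1>-1$. Second, let $\pi_T(y)=y-2d^-(y)e$ be the map that folds $\R^n$ onto $\overline\Sigma$. If $|h|\le C\omega_0$, then
\begin{equation}\label{fold}
\int_\Sigma w\,d\,h=-\int_{\R^n_+}u(y,t)\,d(y)\,h(\pi_T(y))\,dy .
\end{equation}
On the right side, the dependence on $T$ has been moved from $u$ to the weight.

\begin{proof}[\bf Proof of Theorem \ref{Main}]
In Steps 1 and 2 we assume (A) or (B). By Lemma \ref{apriori} we can fix $M$ with $\G_MN_0<\infty$. Condition \eqref{onesided} holds for $T=T_\lambda$, with one constant $K$ for all $\lambda$ in any bounded interval.

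\smallskip
\noindent\textbf{Step 1.} We start the plane near the boundary.

Take $\eps$ from Theorem \ref{MP}, valid for all $\lambda\in(0,1]$. The set $\{w_\lambda<0\}\cap\Sigma_\lambda$ lies in $\{0<d_\lambda<\lambda\}$. So its intersection with any $\Sigma(z)$ has $\nu$-measure at most $C\lambda^3\eps^{n-1}$. By \eqref{nu}, $Z_{T_\lambda}(t)$ is empty for all $t$ when $\lambda$ is small. Then $\E=0$, and \eqref{MPeq} gives $w_\lambda\ge0$ in $\Sigma_\lambda\times I$.

\smallskip
\noindent\textbf{Step 2.} We move the plane to infinity.

Suppose that
\[
\lambda_0=\sup\{\lambda>0\mid w_\mu\ge0\text{ in }\Sigma_\mu\times I\text{ for all }0<\mu\le\lambda\}
\]
is finite. By continuity, $w_{\lambda_0}\ge0$ in $\Sigma_{\lambda_0}\times I$. Theorem \ref{AEA} gives $W_\xi\ge cU_\xi$, where $W_\xi$ is formed with $\lambda_0$.

Take $\eps,\theta$ from Theorem \ref{MP}, valid for all $\lambda\in[\lambda_0,\lambda_0+1]$. For such a $\lambda$, let $z\in Z_{T_\lambda}(t)$ and $\xi=(0,z')$. Then $-1<z_1<\lambda_0+1$. Both $h=\zeta_z$ and $h=\omega_\xi$ satisfy $|h|+|\nabla h|\le C\omega_\xi$. Moreover, $\pi_{T_\lambda}(y)$ is Lipschitz in $\lambda$ with constant $2$, and $\omega_\xi(\pi_{T_\lambda}(y))\le C\omega_\xi(y)$. So for these two functions \eqref{fold} gives
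\[
\Big|\int_{\Sigma_\lambda}w_\lambda d_\lambda h-\int_{\Sigma_{\lambda_0}}w_{\lambda_0}d_{\lambda_0}h\Big|\le C(\lambda-\lambda_0)U_\xi(t).
\]
Consequently
\begin{align*}
a_{T_\lambda}(z,t)&\ge-C(\lambda-\lambda_0)U_\xi(t),\\
S_{T_\lambda}(z,t)&\ge c\int_{\Sigma_\lambda}w_\lambda^+d_\lambda\,\omega_\xi\ge\big(c-C(\lambda-\lambda_0)\big)U_\xi(t).
\end{align*}
The constants do not depend on $z$, $t$ or $\lambda$. Hence $\E\equiv0$ for all $\lambda>\lambda_0$ close to $\lambda_0$, and \eqref{MPeq} gives $w_\lambda\ge0$ in $\Sigma_\lambda\times I$ for these $\lambda$. This contradicts the definition of $\lambda_0$. Thus \eqref{goal} holds under (A) or (B).

\smallskip
\noindent\textbf{Step 3.} We prove \eqref{goal} under (C).

Now \eqref{onesided} holds for every plane with the same $K$. Fix $\Lambda\ge1$ and put
\[
b=100\Lambda,\qquad Q_\xi=\{b<x_1<3b,\ |x'-\xi'|<b\},\qquad O_\xi(t)=\int_{Q_\xi}u .
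\]
Theorem \ref{AE}, with $\rho$ supported in $Q_0$, gives an $M$ such that
\begin{equation}\label{t1}
\G N_\xi\le C(1+|\xi|^\gamma)O_\xi .
\end{equation}
In particular $\G N_0<\infty$. Take $\eps,\theta$ from Theorem \ref{MP}. In this step $c$ and $C$ may depend on $\Lambda$, but not on $\lambda$ or on the parameter $R$ introduced below.

Let $\mu=3b/2$. Reflection in $T_\mu$ maps $B_b(\xi)\cap\R^n_+$ into $Q_\xi$, and $u\le u_\mu+w_\mu^-$. Apply the first inequality in \eqref{MPeq} with $T=T_\mu$ and $p=(\mu,\xi')$, for which $Y\le CN_\xi$. We get
\begin{equation}\label{t2}
\int_{B_b(\xi)}u\le O_\xi+CY\le O_\xi+C\,\G N_\xi\le C(1+|\xi|^\gamma)O_\xi .
\end{equation}

\emph{Nearly parallel planes.} We call a plane $T=\{x_1=\ell(x')\}$ \emph{adapted to} $\eta\in T_0$ if $|\ell(\eta')|\le10\Lambda$ and $|\nabla\ell|\le1/100$. Let $T$ be such a plane, and let $z=(z_1,\eta')$ with $|z_1|\le2\Lambda$.

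The function $\zeta_z\circ\pi_T$ is supported in $B_1(z)\cup B_1(z^T)\subset B_b(\eta)$. If $\tilde T=\{x_1=\tilde\ell(x')\}$ is also adapted to $\eta$, then \eqref{fold} therefore gives
\begin{equation}\label{t3}
|a_T(z,t)-a_{\tilde T}(z,t)|\le C\big(|\ell(\eta')-\tilde\ell(\eta')|+|\nabla\ell-\nabla\tilde\ell|\big)\int_{B_b(\eta)}u .
\end{equation}
For $y\in Q_\eta$ we have $y_1-\ell(y')\ge y_1-11\Lambda$. Hence $d(y^T)\ge1$ and
\[
(y^T)_1=y_1-\frac{2(y_1-\ell(y'))}{1+|\nabla\ell|^2}\le y_1-\tfrac32(y_1-11\Lambda)<0 .
\]
Thus $w(y^T,t)=u(y,t)$. Since $|y^T-z^T|=|y-z|\le C$, there is $c_2>0$ such that
\begin{equation}\label{t4}
S_T(z,t)\ge c_2O_\eta(t).
\end{equation}
We set $\delta=\theta c_2$.

\emph{The family of planes.} Let $R\ge6b$ and $-1\le\lambda\le\Lambda$. The tangent plane above $\xi$ to the paraboloid $x_1=\lambda-\Lambda R^{-2}|x'|^2$ is
\[
T(\lambda,\xi)=\{x_1=\ell_{\lambda,\xi}(x')\},\qquad \ell_{\lambda,\xi}(x')=\lambda+\Lambda R^{-2}\big(|x'-\xi'|^2-|x'|^2\big).
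\]
Note that $T(\lambda,0)=T_\lambda$. If $|\xi|,|\eta|\le3R$ and $|\xi-\eta|\le R$, then $T(\lambda,\xi)$ is adapted to $\eta$ and $\ell_{\lambda,\xi}(\eta')\le2\Lambda$. Consider the property
\begin{equation}\tag{$P_\lambda$}
\begin{gathered}
a_{T(\lambda,\xi)}(z,t)\ge-\delta\,O_\xi(t)\\
\text{for all }t\in I,\ \xi\in T_0\text{ and }z=(z_1,\xi')\text{ with }|z_1|\le2\Lambda .
\end{gathered}
\end{equation}
If $\lambda=-1$, or if $|\xi|>2R$, then $\ell_{\lambda,\xi}(x')\le0$ for $|x'-\xi'|\le1$. In these cases $\Sigma(z)\subset\{x_1\le0\}$, and so $a_{T(\lambda,\xi)}(z,t)\ge0$. Hence $(P_{-1})$ holds, and in general only $|\xi|\le2R$ has to be examined.

\emph{The property improves itself.} Assume $(P_\lambda)$. Let $|\xi|\le2R$ and $T=T(\lambda,\xi)$, and let $p$ be the point of $T$ with $p'=\xi'$. Then $|p-\xi|\le10\Lambda$. We claim that every $z\in Z_T(t)$ satisfies
\begin{equation}\label{t5}
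\big(a_T(z,t)+\theta S_T(z,t)\big)^-\le CR^{-2}(1+|z-\xi|^2)\int_{B_{2b}(z)}u .
\end{equation}
Let $\eta=(0,z')$.

Suppose first that $|\eta-\xi|\le R$. Then $-1<z_1<2\Lambda$, and both $T$ and $T(\lambda,\eta)$ are adapted to $\eta$. Their heights above $\eta$ differ by $\Lambda R^{-2}|\xi-\eta|^2$, and their slopes by $2\Lambda R^{-2}|\xi-\eta|$. By $(P_\lambda)$ at $\eta$ and \eqref{t3},
\[
a_T(z,t)\ge-\delta O_\eta(t)-CR^{-2}(1+|\xi-\eta|^2)\int_{B_b(\eta)}u .
\]
Since $\theta S_T(z,t)\ge\delta O_\eta(t)$ by \eqref{t4}, this gives \eqref{t5}.

Suppose next that $|\eta-\xi|>R$. For $x\in\Sigma(z)\cap\R^n_+$ we have
\[
d(x)\le\ell_{\lambda,\xi}(x')\le\Lambda+4\Lambda R^{-1}|x'-\xi'|\le CR^{-2}|z-\xi|^2 .
\]
Since $w\ge-u$ and $S_T\ge0$, \eqref{t5} follows again.

We have $(1+|z-\xi|^2)\omega_p(z)\le C\psi_\xi(z)$, so integrating \eqref{t5} gives $\E\le CR^{-2}N_\xi$. By Theorem \ref{MP} and \eqref{t1},
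\begin{equation}\label{t6}
Y(t)=\int_\Sigma w^-d\,\omega_p\le CR^{-2}\,\G N_\xi(t)\le CR^{\gamma-2}O_\xi(t).
\end{equation}
For $z=(z_1,\xi')$ with $|z_1|\le2\Lambda$ we have $a_T(z,t)\ge-CY(t)$. Since $\gamma<2$, there is $R_0$, independent of $\lambda$, such that for $R\ge R_0$
\begin{equation}\label{t7}
a_{T(\lambda,\xi)}(z,t)\ge-\tfrac12\delta\,O_\xi(t).
\end{equation}

\emph{Continuation.} Fix $R\ge R_0$. For $|\xi|\le2R$, for $z$ as in $(P_\lambda)$, and for $\lambda'\in[-1,\Lambda]$, \eqref{t3} and \eqref{t2} give
\[
|a_{T(\lambda',\xi)}(z,t)-a_{T(\lambda,\xi)}(z,t)|\le CR^\gamma|\lambda'-\lambda|\,O_\xi(t).
\]
In view of \eqref{t7}, $(P_\lambda)$ implies $(P_{\lambda'})$ whenever $|\lambda'-\lambda|\le cR^{-\gamma}$. Starting from $\lambda=-1$, finitely many steps show that $(P_\lambda)$ holds for all $\lambda\in[-1,\Lambda]$.

We may therefore use \eqref{t6} with $\xi=0$. For $0<\lambda\le\Lambda$ it reads
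\[
\int_{\Sigma_\lambda}w_\lambda^-\,d_\lambda\,\omega_{(\lambda,0)}\le CR^{-2}\,\G N_0(t).
\]
The left side does not depend on $R$. Letting $R\to\infty$, we get $w_\lambda\ge0$ in $\Sigma_\lambda\times I$. Since $\Lambda$ is arbitrary, \eqref{goal} holds under (C).

\smallskip
\noindent\textbf{Step 4.} We prove strict monotonicity.

By \eqref{goal}, $u$ is nondecreasing in $x_1$. Fix $t_0\in I$.

Suppose that $u(\cdot,t_0)\not\equiv0$. Then $u(\cdot,t_0)$ is positive at points with arbitrarily large first coordinate. Lemma \ref{hopf} applies for every $\lambda>0$ and gives $\partial_{x_1}u(\cdot,t_0)>0$ in $\R^n_+$. Hence also $u(\cdot,t_0)>0$ there.

Suppose that $u(\cdot,t_0)\equiv0$. Under (A) or (B), Theorem \ref{AEA} with $\lambda=1$ gives $\G U_0(t_0)=0$. Under (C), Theorem \ref{AE} gives $\G N_0(t_0)=0$. The kernel of $\G$ is positive and $u$ is continuous, so $u\equiv0$ in $\R^n\times(-\infty,t_0]$.
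\end{proof}

\section{Appendix}\label{s5}

For $\alpha=1$ let $g_M(r)=e^{-Mr}$. For $0<\alpha<1$ let $g_M(r)=r^{\alpha-1}E_{\alpha,\alpha}(-Mr^\alpha)$, where $E_{\alpha,\alpha}$ is the Mittag-Leffler function. We use the following classical facts \cite{GKMR}. The kernel $g_M$ is positive, its Laplace transform is $(z^\alpha+M)^{-1}$, and for $\alpha<1$
\begin{equation}\label{gM}
c\min\{r^{\alpha-1},r^{-1-\alpha}\}\le g_M(r)\le C\min\{r^{\alpha-1},r^{-1-\alpha}\},
\end{equation}
with constants depending on $\alpha$ and $M$. In particular $\G1=1/M$, and $m=\G(\dt+M)m$ for every locally Lipschitz function $m$ that vanishes near $-\infty$.

\begin{lemma}\label{ode}
Let $m$ be locally Lipschitz on $I$, with $\G m^-<\infty$, and with $m\in\mathcal L_\alpha^-$ if $\alpha<1$. Suppose that $(\dt+M)m\ge h_1-h_2$ a.e., where $h_1,h_2\ge0$ are measurable. Then $\G h_1\le m+\G h_2$ on $I$.
\end{lemma}

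\begin{proof}
Let $\chi_j$ equal $0$ on $(-\infty,-2j]$, equal $1$ on $[-j,\infty)$, and be affine in between. Then $\dt(\chi_jm)=\chi_j\dt m+e_j$, where $e_j=\chi_j'm$ if $\alpha=1$, and
\[
e_j(\sigma)=C_\alpha\int_{-\infty}^\sigma\frac{\chi_j(\sigma)-\chi_j(\tau)}{(\sigma-\tau)^{1+\alpha}}\,m(\tau)\,d\tau\qquad\text{if }\alpha<1 .
\]
Fix $t$ with $\G h_2(t)<\infty$, and let $j\ge|t|+1$. Then
\[
m(t)\ge\G(\chi_jh_1)(t)-\G h_2(t)+\G e_j(t).
\]
By monotone convergence, it suffices to show that $\liminf_j\G e_j(t)\ge0$.

If $\alpha=1$, then $\G e_j(t)\ge-j^{-1}\G m^-(t)$, and we are done. If $\alpha<1$, only $\tau<-j$ contributes to $e_j$, and $0\le\chi_j(\sigma)-\chi_j(\tau)\le\min\{1,\sigma-\tau\}$. We split the following integral at $\sigma=(t+\tau)/2$. On the first half we use $g_M(r)\le Cr^{-1-\alpha}$, and on the second half $g_M\in L^1$. This gives
\[
\int_\tau^tg_M(t-\sigma)\frac{\min\{1,\sigma-\tau\}}{(\sigma-\tau)^{1+\alpha}}\,d\sigma\le\frac C{(t-\tau)^{1+\alpha}} .
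\]
Hence $\G e_j(t)\ge-C\int_{-\infty}^{-j}m^-(\tau)(t-\tau)^{-1-\alpha}d\tau$, which tends to $0$.
\end{proof}

\begin{lemma}\label{test}
{\rm(i)} Let $p\in T$, $\phi=d\,\omega_p$ and $\phi_j=\phi\,\zeta((\cdot-p)/j)$ for $j\ge1$. Then $|\fl\phi|\le C_0|\phi|$, $|\fl\phi_j|\le C\psi_p$, and $\fl\phi_j\to\fl\phi$ pointwise. The constants depend only on $n$ and $s$.

{\rm(ii)} If $0\le\rho\in C_0^\infty(\R^n)$ and $\rho\not\equiv0$, there are $c,C>0$ such that $\fl\rho\le C\rho-c\,\psi_0$ in $\R^n$.

{\rm(iii)} If $0\le\rho\in C_0^\infty(\Sigma_\lambda)$, $\rho\not\equiv0$ and $\tilde\rho(x)=\rho(x)-\rho(x^\lambda)$, there are $c,C>0$ such that
\[
|\fl\tilde\rho|\le Cd_\lambda\omega_0\qquad\text{and}\qquad\fl\tilde\rho\le C\rho-c\,d_\lambda\omega_0\qquad\text{in }\Sigma_\lambda .
\]
\end{lemma}

\begin{proof}
(i) We may assume $p=0$. Suppose that $|D^i\varphi(y)|\le(1+|y|)^{-n-2s-i}$ for $0\le i\le3$. We claim that
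\begin{equation}\label{decay}
|D^i\fl\varphi(x)|\le C(1+|x|)^{-n-2s-i},\qquad i=0,1 .
\end{equation}
This is clear for $|x|\le1$. For $r=|x|\ge1$, write $\varphi=\varphi_1+\varphi_2$ with $\varphi_1(y)=\varphi(y)\zeta(4y/r)$. Then $\varphi_1$ is supported in $B_{r/2}$, and
\[
|D^i\fl\varphi_1(x)|\le\int|\varphi_1(y)||D^iJ(x-y)|\,dy\le Cr^{-n-2s-i}.
\]
The function $\varphi_2$ vanishes in $B_{r/4}$, and so
\[
|\fl D^i\varphi_2|\le Cr^{2-2s}\|D^{i+2}\varphi_2\|_\infty+Cr^{-2s}\|D^i\varphi_2\|_\infty\le Cr^{-n-4s-i}.
\]
This proves \eqref{decay}.

Up to a fixed factor, \eqref{decay} applies to every $\phi_j$, which gives the bound on $\fl\phi_j$. Pointwise convergence holds because $\phi-\phi_j$ is uniformly bounded and vanishes in $B_j$. Next, $\fl\psi_0=h(|x|)$ is smooth and radial, so \eqref{decay} gives $|h'(r)|\le Cr(1+r)^{-n-2s-2}$. Since $(n+2s)\phi=e\cdot\nabla\psi_0$, we get
\[
(n+2s)|\fl\phi(x)|=\frac{|h'(|x|)|}{|x|}\,|x\cdot e|\le C|\phi(x)| .
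\]

(iii) Let $\mathcal N\subset\Sigma_\lambda$ be a compact neighbourhood of $\supp\rho$. At every $x\in\Sigma_\lambda$ with $\rho(x)=0$, \eqref{odd} gives
\[
\fl\tilde\rho(x)=-\int k(x,y)\rho(y)\,dy<0 .
\]
Outside $\mathcal N$, this is comparable to $-d_\lambda\omega_0$ by \eqref{kernel}. On $\mathcal N$, the function $\fl\tilde\rho$ is continuous and is negative wherever $\rho=0$. By compactness, $\fl\tilde\rho-C\rho\le-c$ on $\mathcal N$ for some $C$ and $c>0$. Both inequalities follow.

(ii) The same argument applies, with $J(x-y)$ in place of $k(x,y)$.
\end{proof}

\end{document}
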